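\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem}
\usepackage[utf8]{inputenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\diff}{\,\mathrm{d}}

\title{Limits of Matroids: Existence and Local Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that measurable matroids are limit objects for finite matroids, and that matroid limits contain canonical limits of bounded-degree graphs. Every quotient-convergent sequence of finite matroids, under any normalization tending to infinity, converges to a measurable matroid. For dense sequences, the ground measure of the limit is allowed to be $\sigma$-finite.

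We associate bounded-degree \emph{exchange graphings} with every finite or measurable matroid. Up to an error $\eps$, the random greedy algorithm is a one-round local algorithm on such a graphing, with a degree bound that depends only on $\eps$. Our main theorem states that quotient-convergence of matroids, normalized by their size, implies local-global convergence of their exchange graphs. No representability or sparsity is assumed. We deduce a necessary condition for finite approximability, and we characterize the matroids with empty exchange graphings by a min--max formula.
\end{abstract}

\section{Introduction}

A limit theory for a class of finite structures needs limit objects of the same kind as the structures themselves. It also needs an account of what convergence means on a small scale. For bounded-degree graphs, graphings meet the first need and neighborhood statistics meet the second.

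For matroids, B\'erczi, Borb\'enyi, Lov\'asz, and T\'oth~\cite{BBLT1} proposed \emph{quotient-convergence}, which compares rank functions through partitions into boundedly many classes. B\'erczi, Imolay, and Schweitzer~\cite{BIS} introduced \emph{measurable matroids} as candidates for the limit objects, and left their relation to finite matroids as the first of their open directions. Both papers regard the absence of neighborhoods as a basic difficulty of the subject.

We show that the limit can always be taken to be a measurable matroid, and that neighborhoods do exist. Reveal the elements of a finite matroid other than $e$ in a uniformly random order, and let $w(e,f)$ be the probability that $e$ becomes spanned when $f$ arrives. The pairs with $w(e,f)\ge\tau$ form a graph of maximum degree at most $1/\tau$. This graph governs the random greedy algorithm, it has a counterpart in every measurable matroid, and its local-global statistics are determined by the quotient-limit. The last two facts are the substantial ones, since a single element is invisible both to a measurable rank function and to a quotient-limit.

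\subsection{Previous Work on Matroid Limits}

Three lines of work are close to ours.

The first concerns limit objects. By~\cite{BBLT1}, a quotient-convergent sequence of increasing submodular functions converges to a submodular function on a Borel space. That construction does not provide independent sets or bases. Finite linear spaces and complete graphs give convergent sequences~\cite{BBLT3}, and the same paper asks how to represent the limit of the former. A different notion, first-order convergence, is studied in~\cite{KKLM}. Our construction uses the ultraproduct method of Elek and Szegedy~\cite{ES}.

The second line starts from a graph. Lov\'asz~\cite{L} defined the cycle matroid of a graphing, and local-global convergence of graphs implies quotient-convergence of their cycle matroids~\cite{BBLT2}. Borb\'enyi, Terlov, and T\'oth~\cite{BTT} determined how much of a graphing can be recovered from its cycle matroid. In our setting no graph is given.

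The third line concerns random orderings. Up to sign, $w$ is the Shapley interaction index~\cite{GR} of the rank function. Ordering the cells of finer and finer partitions at random is the asymptotic approach to non-atomic games~\cite{AS}. Kalai~\cite{K} proved that monotone Boolean functions with small Shapley values have sharp thresholds; see also~\cite{KL}. Kudekar et al.~\cite{RM} applied sharp thresholds to the event that a coordinate of a symmetric code is determined by a random set of other coordinates. For graphs, the random greedy algorithm leads to minimal spanning forests~\cite{LPS}.

\subsection{Our Results}

Theorem~\ref{thm:limit} supplies the limit objects. If $r_n$ are rank functions of finite matroids, $a_n\to\infty$, and $r_n/a_n$ is quotient-convergent, then the limit is the rank function of a $\sigma$-finite measurable matroid. The measure is finite if the ground sets have size $O(a_n)$. The general case includes projective geometries and complete graphs normalized by their rank.

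Theorems~\ref{thm:graphing} and~\ref{thm:local} describe the local structure. Every measurable matroid $M$ has a canonical symmetric kernel $w$ such that
\[
G_\tau(M)=\{xy\mid w(x,y)\ge\tau\}
\]
is a graphing with degrees at most $1/\tau$. Run the greedy algorithm with independent random weights on the cells of a fine partition. Up to an error $\eps$, whether $x$ is selected is given by a fixed function of $x$ and the weights of $x$ and its neighbors. Here $\tau$ depends only on $\eps$.

Our main result, Theorem~\ref{thm:main}, states that for matroids normalized by their size,
\[
M_n\to M\text{ in quotients}\quad\Longrightarrow\quad G_\tau(M_n)\to G_\tau(M)\text{ locally-globally}
\]
for all but countably many $\tau$. Thus every convergent matroid sequence has convergent neighborhood statistics and homomorphism densities. It also follows that $M$ can be a limit of finite matroids only if its exchange graphings are local-global limits of finite graphs.

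Finally, Theorem~\ref{thm:mean} shows that the exchange graphings are empty exactly when, for every $t$, a random set of density $t$ has rank $\min_A\{r(A)+t\mu(J\sm A)\}$. This gives a covering theorem for common independent sets of any number of such matroids.

\subsection{Organization and Reading Guide}

Section~\ref{sec:limit} constructs limit objects, and Section~\ref{sec:finite} treats the local structure of finite matroids. Section~\ref{sec:greedy} is the technical core and begins with an outline. Section~\ref{sec:graphing} constructs the exchange graphings, Section~\ref{sec:main} proves the convergence theorem, and Section~\ref{sec:app} contains the applications.

\subsection{Tools and Notation}

We use the rank axioms of~\cite{BIS}. A \emph{measurable matroid} $M=(J,\Sigma,\mu,r)$ consists of a standard Borel space, a finite atomless measure, and an increasing submodular function $r$ with $0\le r\le\mu$ that satisfies:
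\begin{enumerate}[label=(R5)]
\item If $X\subseteq Y$ and $r(X)=\mu(X)$, then $r(Y)=r(Z)=\mu(Z)$ for some $Z$ with $X\subseteq Z\subseteq Y$.
\end{enumerate}
If $\mu$ is only $\sigma$-finite and $r(J)<\infty$, we call $M$ a \emph{$\sigma$-finite measurable matroid}. A set $X$ is \emph{independent} if $r(X)=\mu(X)$, and a set $Z$ as in (R5) is a \emph{basis} of $Y$. We write $r(Z\mid X)=r(Z\cup X)-r(X)$, and say ``over $X$'' for notions in the contraction $M/X$. Minors and finite direct sums of measurable matroids are measurable matroids, and an increasing limit of rank functions is a rank function~\cite[Section~4]{BIS}. A bounded submodular function that is continuous in measure attains its minimum~\cite[Section~6.2]{BIS}. All sets are Borel. We use standard descriptive set theory~\cite{Ke}.

A \emph{normalized matroid} is either a measurable matroid with $\mu(J)=1$, or a finite matroid with the uniform probability measure and with its rank divided by $|J|$. By submodularity, for $X\subseteq X'$ and $Z\subseteq Z'$,
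\begin{equation}\label{eq:drop}
0\le r(Z\mid X)-r(Z\mid X')\le r(Z'\mid X)-r(Z'\mid X'),
\end{equation}
and if $Z$ is the disjoint union of finitely many sets $Z_i$, then
\begin{equation}\label{eq:sum}
\sum_i r\big(Z_i\mid X\cup(Z\sm Z_i)\big)\le r(Z\mid X)\le\sum_i r(Z_i\mid X).
\end{equation}
Given $\delta\in(0,1)$, put $t^-=t-\delta t$ and $t^+=t+\delta(1-t)$. Every monotone $g\colon[0,1]\to[0,1]$ satisfies
\begin{equation}\label{eq:shift}
\int_0^1|g(t^\pm)-g(t)|\diff t\le\delta,
\end{equation}
as one checks on indicators of half-lines. Integrals in $t$ are over $[0,1]$ unless stated otherwise.

A \emph{partition} $P$ has finitely many cells, and $P(x)$ is the cell containing $x$. Its \emph{quotient} lists the ranks of all unions of cells, and its \emph{joint quotient} also lists their measures. A sequence \emph{quotient-converges} if, for each $k$, the sets of quotients of $k$-cell partitions converge in Hausdorff distance. \emph{Joint convergence} is defined in the same way.

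A \emph{graphing} is a bounded-degree Borel graph on a probability space whose edges are covered by countably many measure-preserving partial Borel bijections. Finite graphs are included. Graphings converge \emph{locally-globally}~\cite{HLS} if, for all $k$ and $\ell$, the sets of distributions of the colored $\ell$-ball around a random point, taken over all Borel $k$-colorings, converge in Hausdorff distance. The \emph{colored star} of a point records its color and the number of its neighbors of each color.

\begin{prop}[Szegedy~\cite{Sz}; see also {\cite[Section~9]{BS}}]\label{prop:star}
For graphings of uniformly bounded degree, local-global convergence is equivalent to Hausdorff convergence of the sets of distributions of $k$-colored stars for every $k$.
\end{prop}

The \emph{influence} of a variable of a Boolean function is the probability that it is pivotal.

\begin{prop}[Friedgut~\cite{F}; see also {\cite[Chapter~10]{OD}}]\label{prop:friedgut}
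For every $m$ there is a $C$ with the following property. If the influences of a Boolean function sum to at most $m$ under the product measure of density $t\in[1/m,1-1/m]$, then it agrees with a function of at most $C$ variables with probability at least $1-1/m$.
\end{prop}

\section{Limit Objects}\label{sec:limit}

We take an ultraproduct and pass to a separable part of it. In the dense case, this part omits most of the ground set, so the main point is to extend its partitions to the omitted elements.

\begin{thm}\label{thm:limit}
\begin{enumerate}[label=(\alph*)]
\item Let $(E_n,r_n)$ be finite matroids, let $a_n\to\infty$, and suppose that $r_n/a_n$ is quotient-convergent. Then it quotient-converges to the rank function of a $\sigma$-finite measurable matroid. If $|E_n|/a_n$ is bounded, the measure can be chosen finite.
\item Every sequence of normalized matroids whose sizes tend to infinity, measurable members being allowed, has a subsequence converging jointly to a normalized measurable matroid.
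\end{enumerate}
\end{thm}

\begin{proof}
We start with (a). Fix a nonprincipal ultrafilter. An \emph{internal set} is a sequence $X=(X_n)$ with $X_n\subseteq E_n$. Set operations and matroid notions are applied coordinatewise. Let $r(X)$ and $\mu(X)\in[0,\infty]$ be the ultralimits of $r_n(X_n)/a_n$ and $|X_n|/a_n$. The quotients of internal $k$-cell partitions form the limit of the $k$-quotient sets. Choose a countable family $\cD$ of internal partitions whose quotients are dense in these limits.

Independent sets have finite measure. Hence there is a countable ring $\cA$ of internal sets of finite measure with the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0em]
\item For each $P\in\cD$, it contains a basis of every union of cells of $P$, and it is closed under intersection with these cells.
\item With each set, it contains a subset of half the measure.
\item For $X,Y,Z\in\cA$ with $Z\subseteq Y\sm X$, it contains a basis of $Y$ over $X$ that extends a basis of $Z$ over $X$.
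\item For $Y_1,\dots,Y_k\in\cA$, it contains a maximal set that is independent over each $Y_i$.
\end{enumerate}
Let $J_m$ be the union of the first $m$ members of $\cA$. Completing $\cA$ in the pseudometric $\mu(X\triangle Y)$ gives a separable atomless measure algebra on each $J_m\sm J_{m-1}$. We represent these algebras by disjoint intervals and let $J$ be their union. The function $r$ is $1$-Lipschitz, so it extends to the sets of finite measure. For other sets, put $r(X)=\sup_m r(X\cap J_m)$. The extension is increasing, submodular, and dominated by $\mu$.

To prove (R5), first let $\mu(Y)<\infty$. For $Z\subseteq Y\sm X$, put
\[
e(Z)=\big(\mu(Z)-r(Z\mid X)\big)+\big(r(Y\mid X)-r(Z\mid X)\big).
\]
For members of $\cA$, property (iii) gives $Z'$ with $e(Z')=0$ and $\mu(Z\triangle Z')\le e(Z)$. By continuity, in general there is, for every $\eta>0$, a set $Z'\subseteq Y\sm X$ with $e(Z')\le\eta$ and $\mu(Z\triangle Z')\le e(Z)+\eta$. Iterating with summable errors yields $Z$ with $e(Z)=0$, and $X\cup Z$ is the required basis. For arbitrary $Y$, extend $X$ successively to bases of the sets $X\cup(Y\cap J_m)$ and take the union.

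By (i), every member of $\cD$ induces a partition of $J$ with the same quotient. Conversely, let $(A_1,\dots,A_k)$ be a partition of $J$ and let $\eta>0$. Approximating the sets $A_i\cap J_m$ for large $m$, we find disjoint $Y_i\in\cA$ with $r(A_i\mid Y_i)\le\eta$ and $r(Y_i\mid A_i)\le\eta$. Let $W$ be given by (iv). Then $\mu(W\cap A_i)=r(W\cap A_i\mid Y_i)\le\eta$, so $\mu(W)\le k\eta$. By the maximality of $W$, each element of $E_n$ is spanned by one of the sets $Y_i\cup W$. Thus $(Y_i)$ extends to an internal partition whose $i$th cell is spanned by $Y_i\cup W$. Its quotient is within $2k\eta$ of that of $(A_i)$. This proves the convergence.

If $|E_n|/a_n$ is bounded, we put $(E_n)$ into $\cA$, so $\mu$ is finite. Every partition of $J$ is then approximated in measure by internal partitions, and (iv) is not needed. For (b), use this version of the construction, with $\cD$ dense for joint quotients. It applies to measurable members as well, and gives joint convergence along the ultrafilter, hence along a subsequence.
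\end{proof}

\begin{lem}\label{lem:joint}
If a sequence as in Theorem~\ref{thm:limit}(b) quotient-converges to a normalized measurable matroid $M$, then it converges to $M$ jointly.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:limit}(b), it suffices to show that normalized measurable matroids $M,M'$ with the same closed quotient sets have the same closed joint quotient sets. By exhaustion, $J$ is the disjoint union of a set $L$ of rank zero and countably many independent sets. Therefore $\mu(J\sm L)=\sup_P\sum_{a\in P}r(a)$, and so $\mu(L)=\mu'(L')$.

Refine a given partition of $M$ to a partition $P$ with $\sum_a r(a)\ge\mu(J\sm L)-\eta$. Choose $P'$ in $M'$ whose quotient is within $\eta/|P|$ of that of $P$. Since $r(a)\le\mu(a\sm L)$, and likewise in $M'$, we get $\sum_a|\mu(a\sm L)-\mu'(a'\sm L')|\le4\eta$. Redistribute $L'$ so that $\mu'(a'\cap L')=\mu(a\cap L)$. This changes no rank, and the lemma follows.
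\end{proof}

\section{Local Structure of Finite Matroids}\label{sec:finite}

Let $\varphi$ be an increasing Boolean function on the subsets of a finite set. Give the elements independent uniform labels $U_b\in[0,1]$, and put $X_t=\{b\mid U_b\le t\}$. Let $T$ be the first time at which $\varphi(X_t)=1$, with $T=1$ if there is none. Writing $I_t(b)$ for the influence of $b$ at density $t$, its \emph{Shapley value} is
\[
w(b)=\int I_t(b)\diff t=\bP(T=U_b).
\]
In particular, $\sum_bw(b)\le1$. We will use that
\begin{equation}\label{eq:cov}
t(1-t)I_t(b)=\operatorname{Cov}\big(\varphi(X_t),\one_{b\in X_t}\big).
\end{equation}
For a set $H$ of variables, let $v_t(H)=\bE\operatorname{Var}(\varphi(X_t)\mid X_t\cap H)$. This is the Fourier weight of $\varphi$ on the sets not contained in $H$. Hence it decreases with $H$, and for $b\notin H$,
\begin{equation}\label{eq:var}
t(1-t)I_t(b)\le v_t(H)\le v_t(H\cup\{b\})+t(1-t)I_t(b).
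\end{equation}
The case $H=\emptyset$ of the next lemma is a qualitative form of Kalai's theorem~\cite{K}.

\begin{lem}\label{lem:junta}
For every $\eps>0$ there is a $\tau>0$ such that, for every increasing $\varphi$, the set $H=\{b\mid w(b)\ge\tau\}$ satisfies $\int v_t(H)\diff t\le\eps$.
\end{lem}

\begin{proof}
Fix $m\ge3$. Since $\int\sum_bI_t(b)\diff t\le1$, for $1\le i\le m-2$ there is a $t_i\in[i/m,(i+1)/m]$ at which the influences sum to at most $m$. The variable $T$ is within $3/m$ of $\frac1m\sum_i(1-\varphi(X_{t_i}))$. By Proposition~\ref{prop:friedgut}, it is therefore within $4/m$ in $L^1$ of a function of the labels on a set $H_0$ of size at most $Cm$.

Let $T'$ be obtained by resampling the labels outside $H_0$. Then $\int v_t(H_0)\diff t=\frac12\bE|T-T'|\le4/m$. By~\eqref{eq:var},
\[
\int v_t(H)\diff t\le\int v_t(H\cap H_0)\diff t\le4/m+Cm\tau.
\]
Choose first $m$ and then $\tau$.
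\end{proof}

For an element $e$ of a finite matroid $M$, let $w(e,f)$ be the Shapley value of $f$ for the event that $X-e$ spans $e$. The element $f$ is pivotal exactly when $\{e,f\}$ is a circuit of $M/(X\sm\{e,f\})$, so $w$ is symmetric. We call $w$ the \emph{exchange kernel} and $G_\tau(M)=\{ef\mid w(e,f)\ge\tau\}$ an \emph{exchange graph}. For example, $w(e,f)>0$ if and only if $e\ne f$ lie on a common circuit, whereas in a uniform matroid on $n$ elements $w\le1/(n-1)$.

\begin{thm}
For every $\eps>0$ there is a $\tau>0$ with the following property. Give the elements of any finite matroid $M$ independent uniform weights. For each element $e$, a function of the weights of $e$ and its neighbors in $G_\tau(M)$ decides, with error probability at most $\eps$, whether $e$ is in the minimum-weight basis.
\end{thm}

\begin{proof}
Given $U_e=t$, the element $e$ is in the basis exactly when $X_t-e$ does not span it. Predicting the more likely outcome from the neighborhood $H$ of $e$ fails with probability at most $2v_t(H)$. Apply Lemma~\ref{lem:junta}.
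\end{proof}

\section{The Greedy Algorithm along a Partition}\label{sec:greedy}

\subsection{Outline of the Proof}

In a measurable matroid, or in a quotient, only the cells of a partition can be ordered at random. This causes two problems. A cell may be partly dependent on the earlier cells without any of its points being spanned. Also, a cell may influence a point collectively, with no small part of the cell being responsible.

We handle both problems by an extremal choice. Refining a partition increases the expected rank of a random union of cells, and we use partitions for which this expectation is nearly maximal. For them, Lemma~\ref{lem:defect} rules out the first problem and Proposition~\ref{prop:persist} rules out the second. Near-maximality can be read from the quotient sets. This is why information about single elements passes from one matroid to another with similar quotients.

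\subsection{Auxiliary Lemmas}

Let $M$ be a normalized matroid and $P$ a partition whose cells have independent uniform labels $U_a$. For $f\colon J\to[0,1]$ with finitely many values, put
\[
X_f=X^P_f=\{x\mid U_{P(x)}\le f(x)\},\qquad R_P(f)=\bE\,r(X_f).
\]
For constant $f=t$, the derivative $R_P'(t)=\sum_a\bE\,r(a\mid X_t\sm a)$ is decreasing and lies in $[0,1]$. Set $R(t)=\sup_PR_P(t)$, and define the \emph{gap} of $P$ by
\[
\gamma(P)=\int\big(R(t)-R_P(t)\big)\diff t.
\]
Part (a) below is a standard correlation inequality; compare~\cite{FMV}.

\begin{lem}\label{lem:gap}
\begin{enumerate}[label=(\alph*),itemsep=0em]
\item If $g$ is submodular and $Q$ refines $P$, then $\bE\,g(X_f^P)\le\bE\,g(X_f^Q)$. In particular, $\gamma(Q)\le\gamma(P)$.
\item If $(P_j)$ is a refining sequence that separates points, then $\gamma(P_j)\to0$.
\item For every $K$ there is a partition with at most $K$ cells and gap at most $K^{-1/2}$.
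\end{enumerate}
\end{lem}

\begin{proof}
For (a), it suffices to split one cell into two parts. Consider the two sets obtained by giving the parts the labels $(u,u')$ and $(u',u)$. Their union and intersection are the sets obtained from $(u,u)$ and $(u',u')$. Apply submodularity and average.

In (b), the sequence generates $\Sigma$. Thus every partition is approximated in measure by coarsenings of the $P_j$, and (a) gives $R_{P_j}(t)\to R(t)$.

For (c), take $Q$ with $\gamma(Q)\le\frac12K^{-1/2}$, and merge its cells according to a uniformly random $K$-coloring. Given the labels of the colors, the cells of $Q$ are present independently with probability $p$, the proportion of labels at most $t$. So the average of $R_P(t)$ is $\bE R_Q(p)\ge R_Q(t)-\bE|p-t|\ge R_Q(t)-\frac12K^{-1/2}$.
\end{proof}

Closure is sensitive to small changes of the rank, so we replace it by a stable version. For a cell $a$ and any set $X$, let $S_a(X)$ be the largest minimizer of
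\[
Z\longmapsto r(Z\mid X\sm a)-\tfrac12\mu(Z)\qquad(Z\subseteq a).
\]
It exists because the minimizers form a lattice that is closed in measure. It increases with $X$. Indeed, if $g,g'$ are the functions and $S,S'$ the minimizers for $X\subseteq X'$, then~\eqref{eq:drop} and submodularity give
\[
g'(S\cup S')-g'(S')\le g(S\cup S')-g(S')\le g(S)-g(S\cap S')\le0.
\]
Only finitely many sets $X$ occur at a time, and we choose representatives for which monotonicity holds pointwise. Put $S(X)=\bigcup_aS_a(X)$, and define the \emph{defects}
\[
d_a(X)=\sup_{Z\subseteq a}\big|r(Z\mid X\sm a)-\mu(Z\sm S_a(X))\big|,\qquad D_P(t)=\sum_a\bE\,d_a(X_t)\le1.
\]
The event $x\in S(X_t)$ is an increasing Boolean function of the cells other than $P(x)$. We write $I^P_t(x,b)$ and $w_P(x,b)$ for its influences and Shapley values. For the partition of a finite matroid into singletons, the defects vanish and $w_P$ is the exchange kernel.

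A \emph{$\delta$-random set} $W$ contains each cell independently with probability $\delta$, independently of the labels. We call $W$ \emph{pivotal} for $x$ if $x\in S(X_t\cup W)\sm S(X_t\sm W)$. For $b\ne P(x)$, inequality~\eqref{eq:shift} gives
\begin{equation}\label{eq:pivotal}
\int\bP\big(W\text{ is pivotal for }x\mid b\subseteq W,\ x\notin W\big)\diff t\le w_P(x,b)+2\delta.
\end{equation}
Similarly, the quantities $\rho_a=r\big(a\mid X_t\sm(W\cup a)\big)-r\big(a\mid(X_t\cup W)\sm a\big)$ satisfy
\begin{equation}\label{eq:rho}
\int\sum_a\bE\rho_a\diff t=\int\big(R_P'(t^-)-R_P'(t^+)\big)\diff t\le2\delta.
\end{equation}

In the rest of this section, $o(1)$ tends to zero with $\gamma(P)$, uniformly in the matroid and in all partitions and sets involved.

\begin{lem}\label{lem:defect}
We have $\int D_P(t)\diff t=o(1)$.
\end{lem}

\begin{proof}
For each cell $a$ and each union $X$ of other cells, fix a basis $B=B_a(X)$ of $a$ over $X$, and put $\lambda=\lambda_a(X)=r(a\sm B\mid X)$. For $Z\subseteq a$, we have $0\le r(Z\mid X)-\mu(Z\cap B)\le\lambda$. Comparing the minimizer $S=S_a(X)$ with $a\sm B$ gives
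\[
\mu(S\cap B)-\tfrac12\mu(S)\le\lambda-\tfrac12\mu(a\sm B),
\]
that is, $\mu(S\triangle(a\sm B))\le2\lambda$. Hence $d_a(X)\le3\lambda_a(X)$.

Let $Q$ refine $P$ and all the sets $B_a(X)$. Take a $\delta$-random set $W$, and split its cells into cells of $Q$ with fresh labels, one at a time in a fixed order. The expected rank at time $t$ grows by at most $R(t)-R_P(t)$ in total. When $a$ is split, let $X'$ be the current random set outside $a$, and put $X=X_t^P\sm a$ and $B=B_a(X)$. By Lemma~\ref{lem:gap}(a), the conditional gain is at least the gain from splitting $a$ into $B$ and $a\sm B$, which is
\[
t(1-t)\big(r(B\mid X')+r(a\sm B\mid X')-r(a\mid X')\big).
\]
The sets $X$ and $X'$ agree outside $W$. By~\eqref{eq:drop}, replacing $X'$ by $X$ changes each of the three terms by at most $\rho_a$. So the gain is at least $t(1-t)(\lambda_a(X)-3\rho_a)$. This bound is independent of the event $a\subseteq W$. Summing over $a$ and using~\eqref{eq:rho}, we obtain
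\[
\int t(1-t)D_P(t)\diff t\le3\gamma(P)/\delta+5\delta.
\]
Since $\delta$ is arbitrary and $D_P\le1$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:compare}
Let $Q$ refine $P$, and let $Z$ be a union of cells common to both, with the same labels. Put $u_P(x)=\bP(x\in S(X_t^P)\mid X_t\cap Z)$, and define $u_Q$ in the same way from $Q$. Then
\[
\int\bE\int_{J\sm Z}|u_P-u_Q|\diff\mu\diff t=o(1)
\quad\text{and}\quad
\int_{J\sm Z}\max_{b\subseteq Z}|w_P(x,b)-w_Q(x,b)|\diff\mu(x)=o(1).
\]
\end{lem}

\begin{proof}
Fix $s\in(0,1/2)$ and $t\in[s,1-s]$, and condition on $C=X_t\cap Z$. Let $F_P(f)=\bE\,r(C\cup(X_f^P\sm Z))$ and $d_P=\sum_{a\not\subseteq Z}\bE(d_a(X_t)\mid C)$, and define $F_Q$ and $d_Q$ likewise. By Lemma~\ref{lem:gap}(a), $F_Q\ge F_P$. Put
\[
\Delta=F_Q(t)-F_P(t),\qquad\omega=F_P'(t-s)-F_P'(t+s),\qquad e=\Delta/s+\omega+d_P+d_Q.
\]
For $Y\subseteq J\sm Z$, passing from $t$ to $t+s\one_Y$ adds $Y\cap a$ for each cell $a$ with $t<U_a\le t+s$. By~\eqref{eq:sum} and~\eqref{eq:drop},
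\begin{align*}
F_Q(t+s\one_Y)-F_Q(t)&\le s\Big(\int_Y(1-u_Q)\diff\mu+d_Q\Big),\\
F_P(t+s\one_Y)-F_P(t)&\ge s\Big(\int_Y(1-u_P)\diff\mu-d_P-\omega\Big).
\end{align*}
Therefore $\int_Y(u_Q-u_P)\diff\mu\le e$ for every $Y$. On the other hand, concavity gives
\[
sF_Q'(t)\le F_Q(t)-F_Q(t-s)\le\Delta+F_P(t)-F_P(t-s)\le\Delta+s(F_P'(t)+\omega).
\]
Here $F_P'(t)$ is within $d_P$ of $\int_{J\sm Z}(1-u_P)\diff\mu$, and likewise for $Q$. Thus $\int_{J\sm Z}(u_P-u_Q)\diff\mu\le e$. Together, the two estimates give $\int_{J\sm Z}|u_P-u_Q|\diff\mu\le3e$.

We now average over $C$. We have $\bE\Delta=R_Q(t)-R_P(t)$. Since marginal ranks decrease as $C$ grows, $\bE\omega\le k(t-s)-k(t+s)$, where $k(t)=\sum_{a\not\subseteq Z}\bE\,r(a\mid X_t^P\sm a)$ is decreasing with values in $[0,1]$. So the first integral in the lemma is at most
\[
2s+3\Big(\gamma(P)/s+2s+\int(D_P+D_Q)\diff t\Big).
\]
This is $o(1)$ for a suitable $s$, by Lemma~\ref{lem:defect}.

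By~\eqref{eq:cov}, $t(1-t)|I_t^P(x,b)-I_t^Q(x,b)|\le\bE|u_P(x)-u_Q(x)|$ for all cells $b\subseteq Z$. As influences are at most $1$, the second assertion follows.
\end{proof}

\subsection{Persistence of Influence}

The next proposition says that, when the gap is small, the influence of a cell is carried by boundedly many of its subcells, however finely the cell is divided.

\begin{prop}\label{prop:persist}
For every $\eps>0$ there are $\tau,\gamma_0>0$ with the following property. If $\gamma(P)\le\gamma_0$ and $Q$ refines $P$, then all $x$ outside a set of measure $\eps$ satisfy, for every cell $b\ne P(x)$ of $P$,
\[
\max_{c\in Q,\ c\subseteq b}w_Q(x,c)-\eps\ \le\ w_P(x,b)\ \le\sum_{\substack{c\in Q,\ c\subseteq b\\ w_Q(x,c)\ge\tau}}w_Q(x,c)+\eps.
\]
\end{prop}

\begin{proof}
Assume $\eps<1$, put $\delta=\eps/6$, and let $W$ be a $\delta$-random set of cells of $P$.

For the lower bound, let $P^W$ arise from $P$ by splitting the cells in $W$ into cells of $Q$. If $x\notin W$ and a cell $c\subseteq W$ of $P^W$ is pivotal for $x$, then so is $W$. Apply Lemma~\ref{lem:compare} to $P^W$ and $Q$ with $Z=W$. Then average over $W$ conditioned on $b\subseteq W$ and $x\notin W$, an event of probability $\delta(1-\delta)$. By~\eqref{eq:pivotal}, for all $c\subseteq b$,
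\[
w_Q(x,c)\le w_P(x,b)+2\delta+e(x),
\]
where $e$ does not depend on $b$ or $c$, and $\int e\diff\mu=o(1)$.

For the upper bound, let $Q_W$ arise from $P$ by splitting the cells \emph{outside} $W$ into cells of $Q$. Let $V$ be an independent $\delta$-random set of cells of $Q$, and put $Z=J\sm(W\cup V)$. Choose $\tau$ from Lemma~\ref{lem:junta} with error $\delta^2(1-\delta)$, and let $H=\{c\mid w_Q(x,c)\ge\tau\}$.

The conditional variance of an event with conditional probability $u$ is $u(1-u)$, which is $1$-Lipschitz in $u$. We apply the first inequality of~\eqref{eq:var} to $Q_W$ and the second to $Q$, conditioning on $Z$ in both cases. For $x\notin Z$ and $b\subseteq W$, this gives
\[
t(1-t)I_t^{Q_W}(x,b)\le\bE|u_{Q_W}(x)-u_Q(x)|+v_t(H)+t(1-t)\sum_{c\in H,\ c\not\subseteq Z}I_t^Q(x,c).
\]
Divide by $t(1-t)$ and integrate over $[\delta,1-\delta]$. Use Lemma~\ref{lem:compare} twice: for $Q_W,Q$ with the set $Z$, and for $P,Q_W$ with the set $W$. For $x\in V\sm W$ and all $b\subseteq W$, we obtain
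\[
w_P(x,b)\le\sum_{c\in H,\ c\not\subseteq Z}w_Q(x,c)+3\delta+e_{V,W}(x),\qquad\text{where }\int_{V\sm W}e_{V,W}\diff\mu=o(1).
\]
Now condition on $b\subseteq W$ and $x\in V\sm W$, an event of probability $\delta^2(1-\delta)$. Since $Q(x)\notin H$, a cell of $H$ outside $b$ then lies outside $Z$ with probability at most $2\delta$. Hence
\[
w_P(x,b)\le\sum_{c\in H,\ c\subseteq b}w_Q(x,c)+5\delta+e'(x),
\]
where $e'$ does not depend on $b$ and $\int e'\diff\mu=o(1)$. Markov's inequality, applied to $e$ and $e'$, completes the proof.
\end{proof}

We also need that $w_P$ can be read from a quotient. Let $P^+$ be the partition generated by $P$ and the sets $S_a(X)$, where $X$ ranges over unions of cells of $P$. Its size is bounded in terms of $|P|$, and $w_P(x,\cdot)$ depends only on $P^+(x)$.

\begin{lem}\label{lem:transfer}
For every $\eps>0$ there is a $\gamma_0>0$ with the following property. Suppose that $\gamma(P)\le\gamma_0$, and that a partition of a normalized matroid $M'$ has joint quotient within $\eta\le\gamma_0/|P|$ of that of $P^+$. Let $P'$ be its coarsening corresponding to $P$. Then all $x'$ outside a set of measure $\eps$ satisfy
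\[
\max_{b\in P}|w_{P'}(x',b')-w_P(x,b)|\le\eps,
\]
where $x$ is any point of the cell of $P^+$ corresponding to the cell of $x'$.
\end{lem}

\begin{proof}
Fix a cell $a$ and a union $X$ of other cells, and put $d=d_a(X)+3\eta$. Let $L\subseteq a'$ correspond to $S_a(X)$, and let $S'=S_{a'}(X')$. Over $X'$, the set $L$ has rank at most $d$, and the rank of $a'\sm L$ is within $d$ of its measure. Therefore
\[
\mu'(S'\sm L)-d-\tfrac12\mu'(S')\le r'(S'\mid X')-\tfrac12\mu'(S')\le d-\tfrac12\mu'(L),
\]
which says that $\mu'(S'\triangle L)\le4d$. Averaged over $x'$ and $t$, the Boolean functions of $x'$ and $x$ thus disagree with probability at most $4\int D_P\diff t+12\eta|P|$. Apply Lemma~\ref{lem:defect} and~\eqref{eq:cov}.
\end{proof}

\section{Exchange Graphings of Measurable Matroids}\label{sec:graphing}

\subsection{Construction of the Kernel}

Let $M$ be a normalized measurable matroid. Identify $J$ with the Cantor set by a Borel isomorphism, and let $(P_j)$ be the partitions into cylinders. Pass to a subsequence so that Proposition~\ref{prop:persist} applies to $P_j$ with $\eps=2^{-j}$. Write $w_j=w_{P_j}$. By the Borel--Cantelli lemma, for almost every $x$ and all large $j$,
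\begin{equation}\label{eq:almost}
w_\ell(x,c)\le w_j(x,b)+2^{1-j}\qquad\text{whenever }\ell>j,\ c\in P_\ell,\ b\in P_j,\ c\subseteq b,\ x\notin b.
\end{equation}
For such $x$, the limit
\[
w(x,y)=\lim_jw_j(x,P_j(y))
\]
exists for every $y$. For the other $x$, put $w(x,\cdot)=0$. We call $w$ the \emph{exchange kernel} of $M$. It is Borel, $w(x,x)=0$, and $\sum_yw(x,y)\le1$. For finite and measurable matroids alike, put
\[
N_\tau(x)=\{y\mid w(x,y)\ge\tau\},\qquad m(x,b)=\max_{y\in b}w(x,y).
\]

\begin{prop}\label{prop:points}
For every $\eps>0$ there are $\tau,\gamma_0>0$ with the following property. If $P$ is a partition of a normalized matroid with $\gamma(P)\le\gamma_0$, then all $x$ outside a set of measure $\eps$ satisfy, for every cell $b\ne P(x)$,
\[
m(x,b)-\eps\le w_P(x,b)\le\sum_{y\in b\cap N_\tau(x)}w(x,y)+\eps.
\]
\end{prop}

\begin{proof}
For finite matroids, this is Proposition~\ref{prop:persist}. Let $M$ be measurable.

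\begin{cla}
The function $\max_{b\in P_j}|w_j(x,b)-m(x,b)|$ tends to zero in measure.
\end{cla}

\begin{claimproof}
We have $m(x,P_j(x))\to0$, and~\eqref{eq:almost} gives $m(x,b)\le w_j(x,b)+2^{1-j}$ for the other cells.

For the reverse inequality, take $\eps$ and the corresponding $\tau$ from Proposition~\ref{prop:persist}, and let $j$ be large. By Fatou's lemma, outside a set of measure $2\eps$, inequality~\eqref{eq:almost} holds from $j$ on, and the conclusion of that proposition holds for $P_j$ and infinitely many $P_\ell$. If $w_j(x,b)>\eps$, then for infinitely many $\ell$ there is a cell $c_\ell\subseteq b$ with $w_\ell(x,c_\ell)\ge\tau$. These cells accumulate at some $y\in b$. Each $P_i(y)$ contains infinitely many of them, so~\eqref{eq:almost} gives $w(x,y)\ge\tau$.

Since $N_\tau(x)$ is finite, $w_j(x,P_j(y))\le w(x,y)+\eps$ holds for all its points $y$, outside a further set of small measure. Thus $w_j(x,b)\le m(x,b)+\eps$.
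\end{claimproof}

For a clopen partition $P$, apply Proposition~\ref{prop:persist} with $Q=P_\ell$ and let $\ell\to\infty$. The sum there has at most $1/\tau$ terms, so the claim yields the assertion with $2\eps$ and $\tau/2$.

For a Borel partition $P$, approximate $P^+$ by a clopen partition with respect to $\mu+\nu$, where $\nu(Y)=\int\sum_{y\in Y}w(x,y)\diff\mu(x)$. The corresponding coarsening $P'$ has nearly the same gap as $P$. Outside a set of arbitrarily small measure, $x$ and its $\tau/2$-neighbors stay in corresponding cells. Lemma~\ref{lem:transfer} now carries the assertion from $P'$ to $P$, after adjusting the constants.
\end{proof}

Call a sequence $(Q_j)$ of partitions, possibly of different normalized matroids, \emph{fine} if $\gamma(Q_j)\to0$ and, for every $\tau>0$, the points of $\{x\}\cup N_\tau(x)$ lie in distinct cells with probability tending to $1$. Refinements of a fine sequence are fine. So is every refining sequence that separates the points of $M$. By Proposition~\ref{prop:points}, every fine sequence satisfies
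\begin{equation}\label{eq:fine}
\max_{b\in Q_j}|w_{Q_j}(x,b)-m(x,b)|\to0\quad\text{in measure}.
\end{equation}
In particular, $w(x,\cdot)$ is independent of the choices in its construction, for almost every $x$.

\subsection{Preservation of Measure}

The construction does not show that $w$ is symmetric. It does not even exclude that uncountably many points have a common neighbor. The next lemma deals with this through the integrality contained in (R5). Call a Borel map \emph{regular} on $Z$ if it is injective on $Z$ and preserves the measure of the subsets of $Z$.

\begin{lem}\label{lem:regular}
Let $A,W$ be disjoint sets in a measurable matroid, let $B$ be a basis of $W$, and let $\theta\colon A\to W$ be regular on no set of positive measure. Then there is a $Y_*\subseteq W$ such that, for every partition $Q$ of $W$ refining $\{Y_*,W\sm Y_*\}$ and every $t$, the set $Y=X_t^Q$ satisfies
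\[
t(1-t)\,r(A)\le9\big(\bE\,r(\theta^{-1}Y\mid Y)+r(W\sm B)\big).
\]
\end{lem}

\begin{proof}
Replacing $A$ by a basis, assume that it is independent. For $Y\subseteq W$, put
\[
\widehat Y=\theta^{-1}Y\cup(Y\cap B),\qquad\alpha(Y)=\mu(\theta^{-1}Y),\qquad g(Y)=r(\widehat Y)-\mu(Y\cap B).
\]
The function $g$ is submodular, and $0\le g(Y)\le r(\theta^{-1}Y\mid Y)+r(W\sm B)$. By Lemma~\ref{lem:gap}(a), $\bE\,g(X_t^Q)\ge t(1-t)g(Y_*)$. It therefore suffices to prove $\mu(A)\le8G$, where $G=\sup g$.

Let $Y_0$ be maximal, modulo $(\mu+\alpha)$-null sets, with $g(Y_0)\ge\alpha(Y_0)/2$. Then $\alpha(Y_0)\le2G$. Put $Y_1=W\sm Y_0$, $A_1=\theta^{-1}Y_1$, $B_1=B\cap Y_1$, and $r_0=r(\,\cdot\mid\widehat{Y_0})$. Maximality gives
\begin{equation}\label{eq:half}
r_0(\widehat Y)\le\mu(Y\cap B)+\alpha(Y)/2\qquad(Y\subseteq Y_1).
\end{equation}
Also, $r_0(B_1)\ge\mu(B)-r(\widehat{Y_0})\ge\mu(B_1)-G$. By~\eqref{eq:drop}, it follows that
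\[
\mu(A_1)-r_0(A_1)\le r(\widehat{Y_1})-r_0(\widehat{Y_1})\le2G.
\]

Take refining partitions $Q_j$ that separate the points of $Y_1$, and define
\[
r'(Z)=\lim_j\sum_{Y\in Q_j}r_0(Z\cap\widehat Y)\qquad(Z\subseteq A_1\cup B_1).
\]
This is an increasing limit of rank functions of direct sums, so it is a rank function, and $r'\ge r_0$. By continuity, $r'(Z)=r'(Z\cap\widehat Y)+r'(Z\sm\widehat Y)$ for every Borel $Y\subseteq Y_1$.

\begin{cla}
We have $r'(A_1\cup B_1)=r'(A_1)+r'(B_1)$.
\end{cla}

\begin{claimproof}
Work in the matroid $r'$. If the claim fails, then a basis $C$ of $A_1$ over $B_1$ extends to a basis of $A_1$ by adding a set $A_2$ of positive measure. Each $Z\subseteq A_2$ is independent over $C$ and is spanned by $C\cup B_1$. Splitting along $\widehat Y$, we get
\[
\mu(Z\cap\theta^{-1}Y)=r'(Z\mid C)-r'\big(Z\mid C\cup(Y\cap B)\big)=r'(Y\cap B\mid C)-r'(Y\cap B\mid C\cup Z).
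\]
The last two terms are additive rank functions on $B_1$. An additive rank function is the restriction of $\mu$ to any of its bases. Hence the image of $\mu|Z$ under $\theta$ is $\mu|F(Z)$ for some set $F(Z)$.

This also holds for $A_2\sm Z$ and for $A_2$, so $F(Z)$ and $F(A_2\sm Z)$ are disjoint. Thus $Z=A_2\cap\theta^{-1}F(Z)$ up to a null set. Applying this to a countable separating family shows that $\theta$ is injective on a conull subset of $A_2\cap\theta^{-1}F(A_2)$. It is then regular there, a contradiction.
\end{claimproof}

By the claim and~\eqref{eq:half}, $\mu(A_1)+\mu(B_1)-3G\le\mu(B_1)+\mu(A_1)/2$. So $\mu(A_1)\le6G$ and $\mu(A)\le8G$.
\end{proof}

\begin{thm}\label{thm:graphing}
Let $M$ be a normalized measurable matroid. After changing $w(x,\cdot)$ for a null set of points $x$, the exchange kernel is symmetric, and $G_\tau(M)=\{xy\mid w(x,y)\ge\tau\}$ is a graphing with degrees at most $1/\tau$ for every $\tau>0$.
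\end{thm}

\begin{proof}
In this proof, $o(1)$ refers to $j\to\infty$.

\begin{cla}\label{cla:regular}
If $\mu(A)>0$ and $\theta\colon A\to J$ satisfies $w(x,\theta x)\ge\tau>0$ on $A$, then $\theta$ is regular on a set of positive measure.
\end{cla}

\begin{claimproof}
Suppose not. Shrinking $A$, assume that $A$ and $\theta A$ lie in different cells of some $P_i$. Let $P=P_j$ with $j\ge i$, let $s=\tau/4$, and let $W$ be a $\delta$-random set of cells. For $t\in[s,1-s]$, put $C=X_t\sm W$ and
\[
A'=\big\{x\in A\sm W\ \big|\ \theta x\in W,\ \ t<U_{P(x)}\le t+s,\ \ x\in S(X_t\cup W)\sm S(X_{t+s}\sm W)\big\}.
\]
We apply Lemma~\ref{lem:regular} to $A'$ and $W$ in $M/C$, and estimate its three terms.

\smallskip\noindent\emph{The rank of $A'$.} Let $p_1(t)$ and $p_0(t)$ be the probabilities of $x\in S(X_t)$ given that $P(\theta x)$ is present and absent, respectively. For $x\in A$,
\[
\bP(x\in A')\ge s\delta(1-\delta)\big(p_1(t)-p_0(t+s)\big).
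\]
The integral of the last factor over $[s,1-s]$ is at least $w_P(x,P(\theta x))-2s$. By~\eqref{eq:sum}, we have $r(A'\mid C)\ge\mu(A')-\sum_ad_a(X_{t+s}\sm W)$. Lemma~\ref{lem:defect} now gives
\begin{equation}\label{eq:lower}
\int_s^{1-s}\bE\,r(A'\mid C)\diff t\ge\tfrac12s\delta(1-\delta)\tau\mu(A)-o(1).
\end{equation}

\noindent\emph{The basis of $W$.} Let $L=W\cap S(C)$. By~\eqref{eq:sum} and~\eqref{eq:drop},
\[
r(L\mid C)\le\sum_{b\subseteq W}d_b(C),\qquad\mu(W\sm L)-r(W\sm L\mid C)\le\sum_{b\subseteq W}\big(d_b(C)+\rho_b\big).
\]
Over $C$, choose a basis $B$ of $W$ containing a basis of $W\sm L$. Then $r(W\sm B\mid C)$ is at most the sum of these two bounds. By~\eqref{eq:rho}, its expectation has integral at most $2\delta^2+o(1)$.

\smallskip\noindent\emph{The remaining term.} For fixed $j$, only finitely many triples $(C,A',W)$ occur. Let $Q$ refine $P$ and the sets $Y_*$ of all these triples. Using fresh labels, put $Y=X_t^Q\cap W$. Then $C\cup Y$ is the random set of the partition $P^W$ from the proof of Proposition~\ref{prop:persist}, and
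\[
r(A'\cap\theta^{-1}Y\mid C\cup Y)\le\sum_{a\not\subseteq W}d_a(C\cup Y)+\mu\{x\in A'\mid\theta x\in Y,\ x\notin S(C\cup Y)\}.
\]
The defects contribute $o(1)$. For a point $x$ of the last set, $W$ is pivotal but $Q(\theta x)$ is not. Pivotality of $Q(\theta x)$ implies that of $W$, and neither event involves the label of $P(x)$. By~\eqref{eq:fine}, both $w_P(x,P(\theta x))$ and $w_{P^W}(x,Q(\theta x))$ tend to $w(x,\theta x)$ in measure, uniformly in $W$. Hence~\eqref{eq:pivotal} bounds the integrated expected measure of that set by $2s\delta^2+o(1)$.

\smallskip
Combining these estimates with~\eqref{eq:lower} and letting $j\to\infty$, we get
\[
\tfrac12s^2(1-s)\delta(1-\delta)\tau\mu(A)\le36\delta^2.
\]
This fails for small $\delta$.
\end{claimproof}

By the Lusin--Novikov theorem, Claim~\ref{cla:regular}, and exhaustion, outside a null set of points $x$ the relation $\{w>0\}$ is a countable union of graphs of regular maps $\theta\colon A\to J$ with $A\cap\theta A=\emptyset$.

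Fix such a map, or a restriction of one. Let $Q_j$ consist of the sets $a=A\cap b\cap\theta^{-1}b'$, their images $\theta a$, and the sets $b\sm(A\cup\theta A)$, for $b,b'\in P_j$. This sequence is fine. For $X=X_t\sm(a\cup\theta a)$, we have
\[
r(a\mid X)-r(a\mid X\cup\theta a)=r(\theta a\mid X)-r(\theta a\mid X\cup a).
\]
Up to defects, the left side is the measure of the set of points of $a$ for which $\theta a$ is pivotal. The right side has the same meaning with the cells interchanged. The expected defects sum to at most $\min\{2,D_{Q_j}(t)/(t(1-t))\}$. Summing over $a$, integrating over $t$, and applying~\eqref{eq:fine}, we obtain
\[
\int_Aw(x,\theta x)\diff\mu(x)=\int_{\theta A}w(y,\theta^{-1}y)\diff\mu(y)=\int_Aw(\theta x,x)\diff\mu(x).
\]
This holds for all restrictions, so $w(x,\theta x)=w(\theta x,x)$ almost everywhere. The saturation of the exceptional points under the maps $\theta^{\pm1}$ is null. Setting $w=0$ on the pairs that meet it completes the proof.
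\end{proof}

\subsection{Locality Theorem}

We next show that the way in which a point depends on its neighbors is also canonical. For $\sigma\subseteq N_\tau(x)$, put
\[
g_{\tau,P}(x,t,\sigma)=\bP\big(x\in S(X_t^P)\mid X_t^P\cap N_\tau(x)=\sigma\big),
\]
with the value $0$ if $P$ does not separate $N_\tau(x)$. We take $L^1$-norms with respect to $x\sim\mu$, uniform $t$, and a subset $\sigma$ containing each point independently with probability $t$.

\begin{lem}\label{lem:rule}
For every $\tau>0$ there is a Borel function $g_\tau$ such that $g_{\tau,Q_j}\to g_\tau$ in $L^1$ for every fine sequence $(Q_j)$ of partitions of $M$.
\end{lem}

\begin{proof}
By passing to common refinements, it suffices to show that $\|g_{\tau,P}-g_{\tau,Q}\|_1\to0$ when $P$ runs through a fine sequence and $Q$ refines $P$. Fix $\eps>0$. By Lemma~\ref{lem:junta} and~\eqref{eq:fine}, there is a $\tau'\le\tau$ such that
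\begin{equation}\label{eq:boolean}
\int\bE\,g_{\tau',P}(1-g_{\tau',P})\diff t\le\eps
\end{equation}
for all $x$ outside a set of measure $o(1)$. The same holds for all refinements of $P$, and $\tau'$ can be any sufficiently small number in terms of $\eps$ alone.

Color the cells of $P$ uniformly at random with colors $1,\dots,k$, and let $V$ be a $(1/k)$-random set of cells. Let $Q^i$ arise by splitting the cells of color at most $i$ into cells of $Q$. We compare $Q^{i-1}$ and $Q^i$ by Lemma~\ref{lem:compare}, where $Z$ consists of the cells outside $V$ whose color is not $i$. Condition on $x\in V$. For fixed $k$, the errors of that lemma remain $o(1)$ on average. Except with probability $2/(k\tau'^2)+o(1)$, the points of $N_{\tau'}(x)$ avoid $V$ and have distinct colors. Assume this.

If color $i$ does not occur on $N_\tau(x)$, then step $i$ changes $g_\tau$ by $o(1)$. Otherwise, let $y\in N_\tau(x)$ have color $i$. Then $g_{\tau',Q^{i-1}}$ and $g_{\tau',Q^i}$ agree up to $o(1)$ after averaging over the presence of $y$.

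An increasing, nearly Boolean function of one bit is nearly determined by its mean. Precisely, let $0\le p_0\le p_1\le1$ and $u=(1-t)p_0+tp_1$, and put $p_1^*=\min\{1,u/t\}$ and $p_0^*=(u-t)_+/(1-t)$. Then $p^*$ is $1$-Lipschitz in $u$ with respect to the $L^1$-norm, and
\[
\bE|p-p^*|=2\min\{(1-t)p_0,\ t(1-p_1)\}\le4\,\bE\,p(1-p).
\]
By~\eqref{eq:boolean}, such a step therefore changes $g_{\tau'}$, and hence $g_\tau$, by at most $8\eps+o(1)$. There are at most $1/\tau$ such steps, so
\[
\|g_{\tau,P}-g_{\tau,Q}\|_1\le8\eps/\tau+2/(k\tau'^2)+o(1).
\]
Let $k\to\infty$ and then $\eps\to0$.
\end{proof}

A \emph{greedy basis along $P$} is obtained by taking the cells in increasing order of their labels and choosing, in each cell, any basis over the earlier cells.

\begin{thm}\label{thm:local}
For every $\eps>0$ there is a $\tau>0$ with the following property. Let $(Q_j)$ be a fine sequence of partitions of a normalized measurable matroid, and let $B_j$ be greedy bases along them. Write $U_y$ for the label of $Q_j(y)$, and put
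\[
\widehat B_j=\big\{x\ \big|\ g_\tau\big(x,U_x,\{y\in N_\tau(x)\mid U_y\le U_x\}\big)<\tfrac12\big\}.
\]
Then $\limsup_j\bE\,\mu(B_j\triangle\widehat B_j)\le\eps$.
\end{thm}

\begin{proof}
If $B$ is a basis of a cell $a$ over $X\sm a$, then $\mu(B\cap S_a(X))\le d_a(X)$ and $\mu(B)\ge\mu(a\sm S_a(X))-d_a(X)$. Thus $B$ differs from $a\sm S_a(X)$ by measure at most $3d_a(X)$. By Lemma~\ref{lem:defect}, $B_j$ differs from $\{x\mid x\notin S(X_{U_x})\}$ by expected measure $o(1)$.

Choose $\tau$ so that~\eqref{eq:boolean} holds with $\tau$ and $\eps/4$. By Lemma~\ref{lem:rule}, the indicator of $x\in S(X_t)$ is then within $\eps/2+o(1)$ of $g_\tau$ in $L^1$. Rounding $g_\tau$ at most doubles this error.
\end{proof}

\section{The Convergence Theorem}\label{sec:main}

When a fine partition is transferred to a matroid with similar quotients, Proposition~\ref{prop:points} shows that no neighbor is lost. A neighbor could still split into several, or new ones could appear. Either change would increase a concave potential, and transferring in both directions shows that this potential cannot change.

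\begin{thm}\label{thm:main}
Let $(M_n)$ be normalized matroids, finite or measurable, whose sizes tend to infinity and which quotient-converge to a normalized measurable matroid $M$. Then $G_\tau(M_n)$ converges locally-globally to $G_\tau(M)$ for all but countably many $\tau>0$.
\end{thm}

\begin{proof}
Let $(N_n,N_n')$ be either $(M_n,M)$ for all $n$, or $(M,M_n)$ for all $n$. Primes refer to $N_n'$. Fix $k$ and an arbitrary $k$-coloring of each $N_n$. We often suppress $n$.

Let $K=K_n$ tend to infinity slowly. By~\cite{KST}, there is a Borel coloring with $K^2+1$ colors in which points at distance one or two in $G_{1/K}(N_n)$ have different colors. Let $P$ be the common refinement of this coloring, the given one, and a partition from Lemma~\ref{lem:gap}(c). These partitions form a fine sequence, and $|P^+|$ is bounded in terms of $k$ and $K$.

By Lemma~\ref{lem:joint}, if $K$ grows slowly enough, then $N_n'$ has a partition whose joint quotient is within $o(1/|P^+|)$ of that of $P^+$. Let $P'$ be its coarsening corresponding to $P$. Lemma~\ref{lem:gap}(c) shows that $\int R\diff t$ is continuous under quotient-convergence, so $\gamma(P')\to0$. Couple random points $x$ and $x'$ so that, with probability tending to $1$, they lie in corresponding cells of $P^+$ and its copy.

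Apply~\eqref{eq:fine} to $P$, then Lemma~\ref{lem:transfer}, and then Proposition~\ref{prop:points} to $P'$. For every $\kappa>0$ and every sufficiently small $\tau\le\kappa$, with probability at least $1-\kappa-o(1)$ all cells $b$ satisfy
\begin{equation}\label{eq:good}
u_b\le s_b,\quad\text{where}\quad u_b=(m(x,b)-\kappa)_+,\quad s_b=\sum_{y\in b'}v_y,\quad v_y=(w'(x',y)-\tau)_+.
\end{equation}
Here we used that subtracting $\tau$ from each of boundedly many terms changes their sum by little. For $b=P(x)$, we have $u_b=0$ once $1/K<\kappa$.

\begin{cla}\label{cla:match}
Let $m_2'(x',b')$ be the second largest value of $w'(x',\cdot)$ on $b'$, counted with multiplicity. Then $\max_b\big(|m(x,b)-m'(x',b')|+m_2'(x',b')\big)\to0$ in probability.
\end{cla}

\begin{claimproof}
Let $h(u)=u-u^2/4$, and for a normalized matroid $N$ put
\[
\Phi_\tau(N)=\int\sum_yh\big((w(x,y)-\tau)_+\big)\diff\mu(x)\le1.
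\]
It suffices to prove the claim along some subsequence of any given subsequence. So assume that $\Phi_\tau(M_n)$ converges for all rational $\tau$, and take $\kappa,\tau$ rational. Put $\Phi=\sup_\tau\lim_n\Phi_\tau(N_n)$, and define $\Phi'$ likewise.

We have $\sum_{y\in b'}h(v_y)=h(s_b)+\frac12q_b$, where $q_b$ is the sum of $v_yv_z$ over the unordered pairs of distinct points of $b'$. Also, $h'\ge1/2$ on $[0,1]$. Let $\Xi=\sum_b(s_b-u_b+q_b)$ on the event~\eqref{eq:good}, and let $\Xi=0$ otherwise. For large $n$, each cell contains at most one point of $N_\kappa(x)$, so $\bE\sum_bh(u_b)=\Phi_\kappa(N_n)$. Consequently,
\begin{equation}\label{eq:potential}
\Phi_\tau(N_n')\ge\Phi_\kappa(N_n)+\tfrac12\bE\,\Xi-\kappa-o(1).
\end{equation}
Letting $\kappa\to0$ gives $\Phi'\ge\Phi$. Interchanging $M_n$ and $M$ gives equality. Now~\eqref{eq:potential} shows that $\limsup_n\bE\,\Xi\to0$ as $\kappa\to0$.

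If $v$ is the largest $v_y$ in $b'$, then $q_b\ge s_b(s_b-v)/2\ge(s_b-v)^2/2$. Hence, on the event~\eqref{eq:good}, all cells satisfy
\[
m_2'(x',b')\le\tau+\sqrt{2\Xi},\qquad|m(x,b)-m'(x',b')|\le\kappa+\tau+\Xi+\sqrt{2\Xi}.
\]
This proves the claim.
\end{claimproof}

For all but countably many $\tau$, almost no point $z$ of $M$ has a point $y$ with $w(z,y)=\tau$. Fix such a $\tau$. One of our two matroids is $M$, and the probability that a point of $M$ has a kernel value within $\eta$ of $\tau$ tends to zero with $\eta$. By Claim~\ref{cla:match}, with probability tending to $1$, the following holds for every $b$: the point $x$ has a $G_\tau$-neighbor in $b$ if and only if $x'$ has one in $b'$, and neither has two.

Color each cell $b'$ with the given color of $b$. The colored stars of $x$ and $x'$ then agree with probability tending to $1$. The colorings and the direction were arbitrary. Thus the sets of colored star distributions of $G_\tau(M_n)$ converge to those of $G_\tau(M)$. Apply Proposition~\ref{prop:star} to the sequence $G_\tau(M_1),G_\tau(M),G_\tau(M_2),G_\tau(M),\dots$
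\end{proof}

\section{Structural Applications}\label{sec:app}

\subsection{Local Statistics and Finite Approximation}

Theorems~\ref{thm:limit} and~\ref{thm:main} immediately give the following.

\begin{cor}\label{cor:approx}
Each statement below holds for all but countably many $\tau$.
\begin{enumerate}[label=(\alph*),itemsep=0em]
\item If normalized finite matroids $M_n$ on ground sets $E_n$ are quotient-convergent and $|E_n|\to\infty$, then $G_\tau(M_n)$ is locally-globally convergent. In particular, $\hom(F,G_\tau(M_n))/|E_n|$ converges for every connected graph $F$.
\item If a normalized measurable matroid $M$ is the limit of such a sequence, then $G_\tau(M)$ is a local-global limit of finite graphs.
\item If two normalized measurable matroids have the same closed quotient sets, then their graphings $G_\tau$ are locally-globally equivalent.
\end{enumerate}
\end{cor}

\subsection{Matroids without Local Structure}

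For every set $A$, we have $R(t)\le r(A)+t\mu(J\sm A)$. The exchange kernel is the only obstruction to these bounds being sharp.

\begin{thm}\label{thm:mean}
A normalized measurable matroid has $w(x,\cdot)=0$ for almost every $x$ if and only if
\[
R(t)=\min_{A\in\Sigma}\{r(A)+t\mu(J\sm A)\}\qquad\text{for every }t\in[0,1].
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:rule} with $\tau>1$, the probabilities $\bP(x\in S(X_t))$ converge along every fine sequence to a function $p(x,t)$, which we may take increasing in $t$. By Lemma~\ref{lem:junta},~\eqref{eq:var}, and~\eqref{eq:fine}, the kernel vanishes exactly when $p$ is almost everywhere $0$ or $1$. By Lemma~\ref{lem:defect} and monotonicity in $t$, every set $Y$ satisfies
\begin{equation}\label{eq:marginal}
\sum_a\bE\,r(Y\cap a\mid X_t\sm a)\longrightarrow\int_Y(1-p(x,t))\diff\mu(x)
\end{equation}
at each $t\in(0,1)$ where the right side is continuous.

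Suppose that $p(x,\cdot)$ jumps from $0$ to $1$ at $t(x)$. Fix $s\in(0,1)$ with $\mu\{t(x)=s\}=0$. For small $\delta>0$, put $A=\{t(x)<s-\delta\}$ and $Z=\{t(x)>s+2\delta\}$. Take a refining fine sequence in which $A$ and $Z$ are unions of cells. Let $F(\alpha,\beta)$ be the limit of $R_P(f)$, where $f$ equals $\alpha$ on $A$, $\beta$ on $Z$, and $s$ elsewhere. This function is increasing and concave in $\alpha$.

Marginal ranks decrease as the densities grow. So~\eqref{eq:marginal} for $A$ at time $s$ gives $F(\alpha,s)=R(s)$ for $\alpha\ge s$. Likewise,~\eqref{eq:marginal} for $Z$ at time $s+\delta$ gives $F(\alpha,0)=F(\alpha,s)-s\mu(Z)$ for $\alpha\le s+\delta$. Thus $F(\cdot,0)$ is constant on $[s,s+\delta]$, and hence on $[s,1]$. We conclude that
\[
r(A)\le F(1,0)=R(s)-s\mu(Z).
\]
Letting $\delta\to0$ proves the formula at $s$, and continuity extends it to $[0,1]$.

Conversely, assume the formula. Let $R$ be differentiable at $t\in(0,1)$, and let $A$ attain the minimum there. Then $R'(t)=\mu(J\sm A)$. For $0<s<1-t$, inequality~\eqref{eq:sum} gives
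\[
s\sum_a\bE\,r(A\cap a\mid X_{t+s}\sm a)\le R_P(t+s\one_A)-R_P(t)\le R(t)-R_P(t)\longrightarrow0.
\]
By~\eqref{eq:marginal}, the right limit $p(x,t+)$ equals $1$ almost everywhere on $A$. Taking $Y=J$ shows that $\int(1-p(x,t+))\diff\mu=R'(t)=\mu(J\sm A)$. Hence $p(\cdot,t+)=\one_A$, as required.
\end{proof}

\begin{cor}
Let $M_1,\dots,M_\ell$ be normalized measurable matroids on the same space, all with vanishing exchange kernels, and let $k$ be a positive integer. Then $J$ can be covered, up to a set of arbitrarily small measure, by $k$ common independent sets if and only if $\mu(A)\le k\,r_i(A)$ for all $A$ and $i$.
\end{cor}

\begin{proof}
Necessity is clear. For sufficiency, Theorem~\ref{thm:mean} gives $R(1/k)=1/k$ in each $M_i$. Color the cells of a fine partition uniformly at random with $k$ colors. For every color class $X$ and every $i$, the expectation of $\mu(X)-r_i(X)$ is arbitrarily small. Replace each class by the intersection of $\ell$ of its bases, one from each matroid.
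\end{proof}

The finite analogue without any assumption on the kernels fails already for $k=\ell=2$. An example is the cycle matroid of $K_4$ together with the partition matroid of its three perfect matchings.

\section{Further Directions}

\paragraph{Finite approximation.} Corollary~\ref{cor:approx}(b) is only a necessary condition, and we have not characterized the measurable matroids that are limits of finite ones. The exchange kernel records the behavior of the rank near random sets of constant density. A characterization will presumably have to involve the other minors as well.

\paragraph{Dense sequences.} Theorem~\ref{thm:limit} covers matroids whose size is much larger than their rank, but our local theory concerns normalization by size. For complete graphs, the natural local object is the Poisson weighted infinite tree. It would be interesting to construct its analogue for every $\sigma$-finite measurable matroid.

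\end{document}
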